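\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Sums of annuli and canonical splittings of Poincar\'e duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reeves, Scott and Swarup showed that each edge splitting of the JSJ decomposition of an orientable Poincar\'e duality pair is canonical or is a special canonical torus. We give a short proof which does not use the classification of the vertices of the decomposition. The main point is that an almost invariant set over a torus group is the sum of a set adapted to the boundary and of translates of annuli.
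\end{abstract}

\section{Introduction}

In this paper, we give a simpler proof of a theorem about the algebraic form of the JSJ decomposition. Jaco and Shalen \cite{JS} and Johannson \cite{Jo} cut an orientable Haken $3$--manifold $M$ with incompressible boundary along annuli and tori which cross no essential annulus or torus. In \cite{SS01}, Scott and Swarup asked whether the resulting splittings of $\pi_1(M)$ have the stronger property of crossing no almost invariant set over $\Z$ or $\Z\times\Z$. They found that certain tori do not. An example is the torus along which two Seifert pieces, each meeting $\partial M$, are glued with different fibres.

In \cite{SS07}, they extended the JSJ decomposition to orientable $PD(n+2)$ pairs $(G,\partial G)$, building on \cite{SS03} and on work of Kropholler \cite{K}. The result is a graph of groups $\Gamma_{n,n+1}(G)$, together with a completion $\Gamma^c_{n,n+1}(G)$ which has the same edge splittings. Annuli and tori now carry $VPCn$ and $VPC(n+1)$ groups, where $VPCk$ means virtually polycyclic of Hirsch length $k$. The main result of Reeves, Scott and Swarup \cite{RSS} is that an edge splitting crosses no almost invariant set over such a group unless it is a special canonical torus. This means that it is a torus, and that $G$ splits over two incommensurable $VPCn$ subgroups of its group. Their proof follows a crossing set through the decomposition and examines the types of vertex which it can meet.

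We decompose the crossing set instead. Poincar\'e duality shows that an almost invariant set $X$ over a $VPC(n+1)$ group $H$ is the sum of a set adapted to the boundary and finitely many further sets. Each of these is obtained by adding up the translates of one annulus. No summand crosses a given edge, so each lies on one side of it. If $X$ crosses the edge, then both sides occur. This forces $H$ to be commensurable with the edge group, and it provides annuli on opposite sides, whose groups must be incommensurable. The structure tree theorem of Dicks and Dunwoody then turns these annuli into splittings.

In section \ref{prelim}, we collect standard facts about almost invariant sets and duality, and state the two properties of the edge splittings which we take from \cite{SS07}. In section \ref{sums}, we form sums of annuli and decompose $X$. In section \ref{splittings}, we obtain splittings over subgroups of a torus. The main result, Theorem \ref{main}, is deduced in section \ref{proofmain}, and in section \ref{comparisons} we compare the argument with earlier work. No result of \cite{RSS} is used.

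\section{Preliminaries}\label{prelim}

Throughout, $n\geq1$ and $(G,\partial G)$ is an orientable $PD(n+2)$ pair with $G$ not $VPC$. Thus $G$ is finitely generated and torsion free, and its $VPCk$ subgroups are $PDk$ groups of infinite index. Homology has $\Z_2$ coefficients.

For subsets of $G$, we write $X^*$ for the complement and $X+Y$ for the symmetric difference. A set is \emph{$H$--finite} if it lies in finitely many cosets $Hg$. A set $X$ is \emph{almost invariant} (a.i.) over $H$ if $HX=X$ and $X+Xg$ is $H$--finite for all $g\in G$. It is \emph{trivial} if $X$ or $X^*$ is $H$--finite. Two nontrivial a.i.\ sets are \emph{equivalent}, written $X\sim X'$, if $X+X'$ is $H$--finite. Their stabilisers are then commensurable with $H$. The first lemma is a form of Scott's symmetry lemma \cite{Sc}.

\begin{lemma}\label{symmetry}
Let $X$ and $Y$ be a.i.\ over $H$ and $K$. Suppose that $X$ is nontrivial and $X\cap Y$ is $H$--finite. Then $F\cap Y$ is $K$--finite for every $H$--finite set $F$. In particular, $X\cap Y$ is $K$--finite.
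\end{lemma}

\begin{proof}
Some coset $Hx\subset X$ misses $Y$. So $Hxg\cap Y$ lies in $Y+Yg$, for every $g$.
\end{proof}

The \emph{corners} of nontrivial a.i.\ sets $X$ and $Y$ are the four intersections of $X$ or $X^*$ with $Y$ or $Y^*$. A corner is \emph{small} if it is $H$--finite, or equivalently $K$--finite. The sets \emph{cross} if no corner is small, and are \emph{nested} if some corner is empty. They have intersection number zero if no translate of $X$ crosses $Y$. A splitting over $K$ has an associated nontrivial a.i.\ set, which has stabiliser exactly $K$ and is nested with all its translates \cite[section 1]{SS00}.

\begin{lemma}\label{stabiliser}
Let $E$ and $E'$ be equivalent nontrivial a.i.\ sets. If $cE'=E'$ and $cE$ is nested with $E$, then $cE=E$.
\end{lemma}

\begin{proof}
As $cE\sim E$, one of these two nested sets contains the other. As the stabilisers of $E$ and $E'$ are commensurable, a positive power of $c$ preserves $E$. So the inclusion is an equality.
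\end{proof}

We quote two facts which hold in any finitely generated group.

\begin{theorem}[Section 1 and Theorem 2.8 of \cite{SS00}]\label{general}
Let $X$ and $Y$ be nontrivial a.i.\ sets over finitely generated subgroups $H$ and $K$.
\begin{enumerate}
\item The elements $g$ for which $gX$ and $Y$ are not nested form finitely many double cosets $KgH$.
\item If $X$ crosses none of its translates, then $G$ has a splitting over a subgroup commensurable with $H$, with an associated a.i.\ set equivalent to $X$.
\end{enumerate}
\end{theorem}

The next fact is also well known.

\begin{lemma}\label{vpc}
If $L$ is a $VPCk$ subgroup of a $VPC(k+1)$ group $H$, then $H$ has a subgroup $J$ of finite index in which $J\cap L$ is normal with quotient $\Z$. The same then holds for every subgroup of finite index in $J$.
\end{lemma}

\begin{proof}
Let $P$ be an infinite free abelian normal subgroup of $H$. If $L$ contains $P^m$ for some $m\geq1$, factor out $P^m$ and use induction on $k$. Otherwise $LP$ has finite index in $H$, and $LP/(L\cap P)$ is the semidirect product of the rank one group $P/(L\cap P)$ with $L/(L\cap P)$. The first factor has a characteristic infinite cyclic subgroup, whose centraliser in the second factor has index at most $2$. Let $J$ be the pre-image of the product of these two subgroups.
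\end{proof}

Next we recall the homological description of a.i.\ sets, as in \cite[section 2]{SS07}. Let $(M,\partial M)$ be an Eilenberg--MacLane CW pair for $(G,\partial G)$, and let $M_J$ be the cover of $M$ with group $J$. The boundary components of the universal cover correspond to the \emph{boundary cosets} $\Sigma=gS$ with $S\in\partial G$, where cosets of different members of $\partial G$ count as different. Put $J_\Sigma=J\cap gSg^{-1}$. Then the $J$--orbit of $\Sigma$ gives a component of $\partial M_J$ which is a $K(J_\Sigma,1)$. When $J_\Sigma$ is $VPCn$, we write $z_\Sigma\in H_n(\partial M_J)$ for its fundamental class.

An a.i.\ set $X$ over $J$ \emph{cuts} $\Sigma$ if neither $X\cap\Sigma$ nor $X^*\cap\Sigma$ is $J$--finite. It is \emph{adapted} to $\partial G$ if it cuts no boundary coset. (Only finitely many $J$--orbits of boundary cosets meet both $X$ and $X^*$. So it is equivalent to ask that, for each $S\in\partial G$, the set $X$ differ by a $J$--finite set from a $J$--invariant union of cosets $gS$.)

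Let $\A(J)$ be the additive group of all sets $X$ such that every $X+Xg$ is a finite union of cosets $Jx$. It contains the a.i.\ sets over $J$. If $X\in\A(J)$ and $j\in J$, then $X+jX$ is invariant under right translation, so $jX$ is $X$ or $X^*$. Thus $X$ is a.i.\ over a subgroup of index at most $2$ in $J$.

For $X\in\A(J)$, the map $g\mapsto X+Xg$ is a derivation from $G$ to $V=\Z_2[J\backslash G]$. Every derivation $d$ arises in this way, from $X=\{x:x\in d(x)\}$. Poincar\'e duality \cite{BE} gives a commutative square
\[
\begin{array}{ccc}
H^1(G;V)&\longrightarrow&H^1(\partial G;V)\\
\downarrow\cong&&\downarrow\cong\\
H_{n+1}(M_J,\partial M_J)&\overset{\partial}{\longrightarrow}&H_n(\partial M_J)
\end{array}
\]
which is natural in the coefficient module. So we have a surjective homomorphism $X\mapsto[X]$ from $\A(J)$ to $H_{n+1}(M_J,\partial M_J)$.

\begin{lemma}\label{duality}
Let $J$ be $VPC$ of length at most $n+1$, and let $X\in\A(J)$.
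\begin{enumerate}
\item $[X]=0$ if and only if $X$ is trivial. This is always so if $J$ has length less than $n$.
\item If $\partial[X]=0$, then $X$ is adapted.
\item If $JX=X$, then $X$ cuts only finitely many $J$--orbits of boundary cosets. For each of them $J_\Sigma$ is $VPCn$, and $\partial[X]$ is the sum of their classes $z_\Sigma$.
\item If $J$ is $VPC(n+1)$, and $X$ is $J$--invariant, nontrivial and adapted, then $[X]$ is the image of the generator of $H_{n+1}(M_J)\cong\Z_2$. So such $X$ is unique up to equivalence and complementation.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation of $X$ is inner exactly when $X$ or $X^*$ is a finite union of cosets $Jx$. As $J$ has infinite index, this says that $X$ is trivial. If $J$ has length less than $n$, then $H_{n+1}(M_J)$ and $H_n(\partial M_J)$ vanish. This proves 1).

The two groups on the right of the square are direct sums over the $J$--orbits of boundary cosets. The component of $\partial[X]$ at $\Sigma=gS$ corresponds to the derivation $s\mapsto(X\cap\Sigma)+(X\cap\Sigma)s$ of $S$. It vanishes exactly when $X\cap\Sigma$ or $X^*\cap\Sigma$ is a finite union of $J_\Sigma$--orbits, which gives 2). If $JX=X$, this component is non-zero exactly when $X$ cuts $\Sigma$. In that case $H_n(J_\Sigma)\neq0$. Also $J_\Sigma$ has infinite index in the $PD(n+1)$ group $gSg^{-1}$, so $H_{n+1}(J_\Sigma)=0$ by duality. Hence $J_\Sigma$ is $VPCn$, which gives 3). Part 4) follows from 1), 3) and the exact sequence of the pair.
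\end{proof}

Finally we state all that we need to know about the decompositions.

\begin{theorem}[Scott and Swarup \cite{SS07}]\label{edges}
Let $Y$ be an a.i.\ set associated to an edge splitting of $\Gamma_{n,n+1}(G)$ or $\Gamma^c_{n,n+1}(G)$, with edge group $K$.
\begin{enumerate}
\item Either $K$ is $VPCn$, or $K$ is $VPC(n+1)$ and $Y$ is adapted.
\item $Y$ crosses no nontrivial a.i.\ set over a $VPCn$ subgroup, and no nontrivial adapted a.i.\ set over a $VPC(n+1)$ subgroup.
\end{enumerate}
\end{theorem}

Part 1) holds because the splitting is dual to an essential annulus or torus, by part 3) of Theorem 3.14 of \cite{SS07}. Part 2) holds because the sets in question are enclosed by vertices, by the definition of $\Gamma_{n,n+1}(G)$ and part 4) of that theorem.

\section{Sums of annuli}\label{sums}

From now on $Y$ and $K$ are as in Theorem \ref{edges}. Everything we prove about $Y$ holds equally for $Y^*$.

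\begin{definition}
An a.i.\ set $X$ over $H$ is \emph{supported in $Y$} if $X\cap Y^*$ or $X^*\cap Y^*$ is $H$--finite. A $VPCn$ subgroup $L$ is \emph{supported in $Y$} if every a.i.\ set over a subgroup commensurable with $L$ is supported in $Y$.
\end{definition}

A trivial set is supported in both $Y$ and $Y^*$. A nontrivial set crosses $Y$ exactly when it is supported in neither. If two sets over commensurable groups are supported in $Y$, then so is their sum.

\begin{lemma}\label{side}
Every $VPCn$ subgroup $L$ of $G$ is supported in $Y$ or in $Y^*$.
\end{lemma}

\begin{proof}
The a.i.\ sets over subgroups commensurable with $L$ form a group under addition. Those supported in $Y$ form a subgroup, as do those supported in $Y^*$. By Theorem \ref{edges}, these two subgroups cover the group. But no group is the union of two proper subgroups.
\end{proof}

The next lemma will allow us to pass to infinite sums.

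\begin{lemma}\label{uniform}
Let $A$ be a nontrivial a.i.\ set over a $VPCn$ subgroup, and let $U$ be the union of a family of translates of $A$ and $A^*$. Suppose that $B\cap Y^*$ is small for every member $B$, and that at most one member is equivalent to $Y$. Then $U\cap Y^*$ is $K$--finite.
\end{lemma}

\begin{proof}
By part 1) of Theorem \ref{general}, the members which are not nested with $Y$ lie in finitely many $K$--orbits. Together with the possible member equivalent to $Y$, they contribute a $K$--finite set to $U\cap Y^*$. Any other member $B$ has an empty corner with $Y$. This corner is not $B\cap Y$ or $B^*\cap Y^*$, as $B$ and $Y$ are nontrivial. It is not $B^*\cap Y$, as $B\not\sim Y$. So it is $B\cap Y^*$.
\end{proof}

Now let $J$ be a $VPC(n+1)$ subgroup of $G$, and let $L$ be normal in $J$, with $J/L\cong\Z$ generated by the image of $t$. Let $\Sigma$ and $\Sigma'$ be distinct boundary cosets with $J_\Sigma=J_{\Sigma'}=L$. They give distinct components of $\partial M_L$, each of which includes into $M_L$ by a homotopy equivalence. Hence $z_\Sigma+z_{\Sigma'}$ vanishes in $H_n(M_L)$, and there is a set $A\in\A(L)$ with
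\[
\partial[A]=z_\Sigma+z_{\Sigma'}.
\]
We call $A$ an \emph{annulus from $\Sigma$ to $\Sigma'$}. It is nontrivial by Lemma \ref{duality}. Let $p:M_L\to M_J$ be the covering map. A \emph{projection} of $A$ is a set $W\in\A(J)$ with $[W]=p_*[A]$. It is unique up to adding a trivial set, and $\partial[W]=z_\Sigma+z_{\Sigma'}$ in $H_n(\partial M_J)$.

\begin{lemma}\label{sum}
Suppose that $L$ is supported in $Y$. For $k\in\Z$, let $A_k$ be whichever of $t^kA$ and $t^kA^*$ has small intersection with $Y^*$. Then each point of $G$ lies in only finitely many $A_k$. The set $W=\sum_kA_k$ is a projection of $A$, and $W\cap Y^*$ is $K$--finite. Hence every projection of $A$ is supported in $Y$.
\end{lemma}

\begin{proof}
We have $\partial[A_k]=z_{t^k\Sigma}+z_{t^k\Sigma'}$. These classes are distinct, as no non-zero power of $t$ fixes $\Sigma$. So the $A_k$ are pairwise inequivalent, and Lemma \ref{uniform} shows that their union meets $Y^*$ in a $K$--finite set. In particular, some point $x$ lies in no $A_k$.

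For $g\in G$ we have $A_k+A_kg=t^k(A+Ag)$. As $A+Ag$ is $L$--finite, $x$ lies in only finitely many of these sets. Thus $xg^{-1}$ lies in only finitely many $A_k$. So $W$ is defined, $W\cap Y^*$ is $K$--finite, and
\[
W+Wg=\sum_kt^k(A+Ag).
\]
The right side is the image of $A+Ag$ under the map $\Z_2[L\backslash G]\to\Z_2[J\backslash G]$ which sends $Ly$ to $Jy$. So $W\in\A(J)$, and $[W]=p_*[A]$ by the naturality of duality. The last statement follows from Lemma \ref{symmetry}.
\end{proof}

\begin{proposition}\label{decomposition}
Let $X$ be a.i.\ over a $VPC(n+1)$ subgroup $H$. Then
\[
X=X_0+W_1+\dots+W_r,
\]
where each summand is a.i.\ over a subgroup of finite index in $H$, and $X_0$ is adapted. For each $i\geq1$ there is a boundary coset $\Sigma_i$ such that $H_{\Sigma_i}$ is $VPCn$, and $W_i$ is supported in each of $Y$ and $Y^*$ in which $H_{\Sigma_i}$ is supported.
\end{proposition}

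\begin{proof}
By Lemma \ref{duality}, $X$ cuts finitely many $H$--orbits of boundary cosets, each with $VPCn$ stabiliser. By Lemma \ref{vpc}, after replacing $H$ by a normal subgroup of finite index, we may assume that each of these stabilisers is normal in $H$ with quotient $\Z$. Let $\Sigma_1,\dots,\Sigma_r$ represent the orbits which $X$ now cuts.

Let $J$ be the subgroup generated by the squares in $H$. It has finite index, and its image in $H/H_{\Sigma_i}\cong\Z$ is $2\Z$. So $H\Sigma_i$ consists of two $J$--orbits $J\Sigma_i$ and $J\Sigma_i'$, and $J_{\Sigma_i}=J_{\Sigma_i'}$ is normal in $J$ with quotient $\Z$. Let $W_i\in\A(J)$ be a projection of an annulus from $\Sigma_i$ to $\Sigma_i'$. In $H_n(\partial M_J)$ we have
\[
\partial[X]=\sum_i(z_{\Sigma_i}+z_{\Sigma_i'})=\sum_i\partial[W_i].
\]
Hence $X_0=X+\sum_iW_i$ is adapted. The statement about supports is Lemma \ref{sum}.
\end{proof}

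\section{Splittings over subgroups of a torus}\label{splittings}

We recall the notion which describes the exceptional edges \cite[Definition 3.2]{RSS}.

\begin{definition}
A \emph{special canonical torus} is a splitting of $G$ over a $VPC(n+1)$ subgroup $K$ with two properties. Its intersection number with every essential annulus of $(G,\partial G)$ is zero, and $K$ contains two incommensurable $VPCn$ subgroups over each of which $G$ splits.
\end{definition}

The a.i.\ set dual to an essential annulus is over a $VPCn$ subgroup, so the first property holds for every edge splitting. The second asks for splittings over actual subgroups of $K$, and we obtain these from the following theorem. A \emph{cut} in a graph is a set of vertices with finite coboundary.

\begin{theorem}[Theorem II.2.20 of \cite{DD}]\label{cuts}
Let a group $N$ act on a connected graph, and let $m\geq1$. The Boolean algebra generated by the cuts with at most $m$ coboundary edges is generated by an $N$--invariant nested family of cuts, closed under complementation. Any two vertices are separated by only finitely many members of this family.
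\end{theorem}

The last assertion holds because the members are tight cuts of bounded size; see \cite[Proposition 2.4]{D}. We first transfer this theorem to a.i.\ sets.

\begin{lemma}\label{nested}
Let $A$ be a nontrivial a.i.\ set over a finitely generated subgroup $L$, and let $N$ be the commensuriser of $L$. There is an $N$--invariant nested family $\E$ of a.i.\ sets over subgroups commensurable with $L$, closed under complementation, with the following properties.
\begin{enumerate}
\item $A$ is a finite Boolean combination of members of $\E$.
\item Two points of $G$ are separated by only finitely many members of $\E$. They are separated by none exactly when no $gA$, $g\in N$, separates them.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the sets $gA$, $g\in N$, \emph{walls}, and partition $G$ into \emph{cells} by putting two points in the same cell if no wall separates them. The wall $gA$ separates $x$ from $y$ exactly when $g^{-1}$ lies in the $L$--finite set $Ax^{-1}+Ay^{-1}$. So only finitely many walls do this. A wall which separates two points of $Lx$ is an $L$--translate of one which separates $x$ from $\ell x$, with $\ell$ in a fixed finite generating set of $L$. As every wall has finite $L$--orbit, there are finitely many such walls. Hence each $L$--finite set meets only finitely many cells.

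Fix a Cayley graph of $G$. Let $\Delta$ be the graph whose vertices are the cells, with a single edge between two distinct cells if they contain adjacent points. Then $\Delta$ is connected and $N$ acts on it. The coboundary of $A$ in the Cayley graph is $L$--finite, so $A$ is a cut of $\Delta$, say with $m$ coboundary edges. Theorem \ref{cuts} gives a family $\E$ satisfying 1) and 2).

It remains to see that a cut $E$ of $\Delta$ is a.i. The Cayley edges over one edge of $\Delta$ all lie in the coboundary of one wall. So $E$ has $L$--finite coboundary in the Cayley graph. Each cell has finite $L$--orbit, so a subgroup of finite index in $L$ fixes the endpoints of all the coboundary edges of $E$ in $\Delta$. This subgroup preserves $E$.
\end{proof}

Translates by elements outside the commensuriser are dealt with by the next lemma.

\begin{lemma}\label{corner}
Let $E$ be a nontrivial a.i.\ set over a $VPCn$ subgroup $L$ of $K$. If $L'=gLg^{-1}$ is not commensurable with $L$, then $gE$ does not cross $E$.
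\end{lemma}

\begin{proof}
The set $gE$ does not cross $Y$, and $L\subset K$. So by Lemma \ref{symmetry}, one of $gE$ and $gE^*$, say $E_2$, meets every $L$--finite set in an $L'$--finite set. Applying this to $g^{-1}$ and translating by $g$, we see that one of $E$ and $E^*$, say $E_1$, meets every $L'$--finite set in an $L$--finite set. Put $Q=E_1\cap E_2$. For all $s\in G$, the set
\[
Q-Qs\subset\bigl((E_1-E_1s)\cap E_2\bigr)\cup\bigl(E_1\cap(E_2-E_2s)\bigr)
\]
is both $L$--finite and $L'$--finite, and so is $(L\cap L')$--finite. Thus $Q$ is a.i.\ over $L\cap L'$, which has length less than $n$. By Lemma \ref{duality}, $Q$ is trivial. As $Q^*$ contains $E_1^*$, it is $Q$ which is small.
\end{proof}

\begin{proposition}\label{split}
Suppose that $K$ is $VPC(n+1)$, and that $K_\Sigma$ is $VPCn$ for some boundary coset $\Sigma$. Then $G$ splits over a subgroup of $K$ commensurable with $K_\Sigma$.
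\end{proposition}

\begin{proof}
By Lemma \ref{vpc}, choose $J$ of finite index in $K$ such that $L=J_\Sigma$ is normal in $J$, with $J/L\cong\Z$ generated by the image of $t$. By Lemma \ref{side}, we may assume that $L$ is supported in $Y$. Let $A$ be an annulus from $\Sigma$ to $t\Sigma$, complemented if necessary so that $A\cap Y^*$ is small. Let $W=\sum_kA_k$ be its projection from Lemma \ref{sum}, and let $N$ be the commensuriser of $L$.

First we show that $W\sim Y$, so that the annulus closes up to give the torus. Represent $[A]$ by a chain $a$ with $\partial a=z+tz$, where $z$ is a cycle representing $z_\Sigma$. Then $p(a)$ is a cycle of $M_J$. The connecting map of the exact sequence
\[
0\to C_*(M_L)\overset{1+t}{\longrightarrow}C_*(M_L)\overset{p}{\longrightarrow}C_*(M_J)\to0
\]
sends its class to that of $z$, which is non-zero in $H_n(M_L)$. So $p(a)$ generates $H_{n+1}(M_J)$. As $Y$ is adapted, Lemma \ref{duality} gives $[W]=[Y]$. As $W\cap Y^*$ is $K$--finite, it follows that $W\sim Y$.

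For each $g\in N$, take whichever of $gA$ and $gA^*$ has small intersection with $Y^*$, and let $U$ be the union of all these sets. None of them is equivalent to $Y$, as $L$ and $K$ are incommensurable. So $U\cap Y^*$ is $K$--finite by Lemma \ref{uniform}. Also $U$ is $J$--invariant and contains $W$. Hence $Z=U^*$ is an a.i.\ set equivalent to $Y^*$. By Lemma \ref{stabiliser}, the stabiliser of $Z$ preserves $Y^*$, and so lies in $K$.

Now take the family $\E$ of Lemma \ref{nested} for $A$. By construction $Z$ is a single cell, so each member of $\E$ contains $Z$ or misses it. The set $A$ misses $Z$ and is a Boolean combination of finitely many members which miss $Z$, so it lies in their union. One of them is therefore not $L$--finite. By part 2) of Lemma \ref{nested}, it lies in a member $E$ which is maximal among those missing $Z$. As $E^*\supset Z$, the set $E$ is nontrivial.

We claim that any $c\in N$ with $cE=E$ lies in $K$. If not, $cZ$ is a cell distinct from $Z$, so some $F\in\E$ contains $cZ$ and misses $Z$. The set $E$ is maximal among the members missing $Z$, and also among those missing $cZ$. As $E$ and $F$ are nested and $E^*\supset Z\cup cZ$, the set $E$ is properly contained in $F$ or in $F^*$. But $F$ misses $Z$ and $F^*$ misses $cZ$. This contradiction proves the claim.

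Finally, $E$ is nested with $gE$ for $g\in N$, and does not cross $gE$ for $g\notin N$, by Lemma \ref{corner}. By Theorem \ref{general}, $G$ splits over a subgroup $C$ commensurable with $L$, and $C$ preserves an a.i.\ set equivalent to $E$. As $C\subset N$, Lemma \ref{stabiliser} shows that $C$ preserves $E$. By the claim, $C\subset K$.
\end{proof}

\section{Proof of the main result}\label{proofmain}

Following \cite{RSS}, a splitting over a $VPCn$ or $VPC(n+1)$ subgroup is \emph{canonical} if it has intersection number zero with every nontrivial a.i.\ set over a $VPCn$ or $VPC(n+1)$ subgroup. The following is Theorem 4.1 of that paper.

\begin{theorem}[Main result]\label{main}
Let $(G,\partial G)$ be an orientable $PD(n+2)$ pair, with $n\geq1$ and $G$ not $VPC$. Then every edge splitting of $\Gamma_{n,n+1}(G)$ or of $\Gamma^c_{n,n+1}(G)$ is canonical or is a special canonical torus.
\end{theorem}

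\begin{proof}
Suppose that the edge splitting with a.i.\ set $Y$ and group $K$ is not canonical. By Theorem \ref{edges}, $Y$ is crossed by a nontrivial a.i.\ set $X$ over a $VPC(n+1)$ subgroup $H$. Write $X=X_0+W_1+\dots+W_r$ as in Proposition \ref{decomposition}. Each summand is supported in $Y$ or in $Y^*$, by Theorem \ref{edges} for $X_0$ and by Lemma \ref{side} for the others. But $X$ is supported in neither. So some summand $X'$ is supported in $Y$ and not in $Y^*$, and some summand $X''$ is supported in $Y^*$ and not in $Y$.

Both $X'$ and $X''$ are nontrivial. Lemma \ref{symmetry}, applied to each in turn, shows that $H\cap Y^*$ and $H\cap Y$ are $K$--finite. Hence $H\cap K$ has finite index in $H$. By Theorem \ref{edges}, $K$ is $VPC(n+1)$, and so is commensurable with $H$, and $Y$ is adapted.

By part 4) of Lemma \ref{duality}, $X_0$ is now trivial or equivalent to $Y$ or $Y^*$. So it is supported in both $Y$ and $Y^*$. Thus $X'=W_i$ and $X''=W_j$ for some $i,j\geq1$. It follows that $H_{\Sigma_i}$ is not supported in $Y^*$ and that $H_{\Sigma_j}$ is not supported in $Y$. By Lemma \ref{side}, these two $VPCn$ groups are incommensurable. They are commensurable with $K_{\Sigma_i}$ and $K_{\Sigma_j}$ respectively, so Proposition \ref{split} gives splittings of $G$ over two incommensurable $VPCn$ subgroups of $K$. As $Y$ crosses no essential annulus, the edge splitting is a special canonical torus.
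\end{proof}

\begin{remark}
The proof applies to any splitting with the two properties in Theorem \ref{edges}. It also shows that the group of any crossing set is commensurable with $K$, as in Proposition 4.10 of \cite{RSS}.
\end{remark}

\section{Comparisons}\label{comparisons}

The proof in \cite{RSS} and the one given here both take the decomposition and Theorem \ref{edges} from \cite{SS07}. The former also uses the classification of the $V_0$--vertices. It cuts the pair along a torus, controls annuli in the $V_1$--vertices by doubling them (Proposition 2.5), and eliminates the types of $V_0$--vertex in turn (Lemma 4.8). It then needs the list of configurations of edges with commensurable groups (Lemma 3.4) and a characterisation of special canonical tori by five conditions on the adjacent vertices (Proposition 3.5). None of these steps occurs above, where only one edge is ever considered. In their place we use the homology sequence of $(M_J,\partial M_J)$ and Theorems \ref{general} and \ref{cuts}, which are general facts about groups and graphs. The longer route has the advantage of describing the vertices next to a special canonical torus, which we have not done.

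Several of our ingredients have precedents. In \cite{SS07}, duality is used to show that a.i.\ sets over $VPCn$ groups are finite sums of annuli, and Proposition \ref{decomposition} is an analogue of this for $VPC(n+1)$ groups. Infinite unions of translates of annuli are used in section 3 of \cite{RSS} to construct sets which cross a special canonical torus. Our observation is that sums of this kind account for every crossing set. The use of structure trees for a commensuriser goes back to Dunwoody and Roller \cite{DR}, and the passage to a graph in which walls become finite cuts is close to an argument of Niblo \cite{N}. The calculation in Lemma \ref{corner} is the standard corner argument of Kropholler \cite{K}; see also \cite{DS} and \cite{SS03}.

\end{document}
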